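\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{model}{Model}

\newcommand{\UST}{\mathrm{UST}}
\newcommand{\LST}{\mathrm{LST}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{On the trade-off between independence and satisfiability\\ in random $3$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $3$-SAT formula on $n$ variables whose clauses are uniformly distributed but only $k$-wise independent. Let $\UST_k(n)$ be the number of clauses that forces every such formula to be unsatisfiable with probability at least $2/3$. Caragiannis, Gravin, and Jiang proved that $\UST_4(n)=O(n^2)$. To our knowledge, no better bound was known for any constant $k$.

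We break the quadratic bound at $k=6$, where we get $O(n^{28/15})$, and show that for every fixed $k\ge4$,
\[
n^{\frac32+\frac1k-o(1)}\le\UST_k(n)\le n^{\frac32+\frac3{2k}+O(1/k^2)}.
\]
Thus, the exponent tends to $3/2$ at rate $\Theta(1/k)$. For $\log n\le k\le n^{1/5}$, we prove that $\UST_k(n)=\Theta(n^{3/2}/\sqrt k)$; the same holds within a factor $O(\log^{3/2}n)$ up to $k=n$. We also prove that $\UST_4(n)=\Theta(n^2)$. Finally, we confirm a conjecture of the same authors: for fixed $k\ge2$, the largest number of clauses that guarantees satisfiability with probability at least $2/3$ is $\Theta(n^{1-1/k})$.
\end{abstract}

\section{Introduction}
Random $3$-SAT is a standard testing ground for average-case complexity. A formula with $n$ variables and $6n$ independent uniform clauses is unsatisfiable with high probability, by a union bound over the assignments. That argument uses the joint distribution of all the clauses. This paper asks how many clauses are needed when only their $k$-wise statistics are known.

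\paragraph{Relaxation of independence.}
The question is due to Caragiannis, Gravin, and Jiang~\cite{CGJ}, who proposed $k$-wise independence as a way of allowing correlations among clauses. Two other lines of work are close to it.

\begin{description}
\item[Refutation.] By Feige's XOR principle~\cite{Feige}, an assignment that satisfies a dense random formula must make an odd number of literals true in almost every clause. Feige and Ofek~\cite{FO} apply it to pairs of clauses with two common variables, and refute formulas with $Cn^{3/2}$ clauses. Feige, Kim, and Ofek~\cite{FKO} apply it to \emph{even covers}, i.e., sets of clauses in which each variable occurs an even number of times, and obtain short witnesses at $Cn^{7/5}$ clauses. Spectral hierarchies~\cite{RRS,WEM} trade density for running time; see~\cite{SH} for sharp recent bounds. These results concern mutually independent clauses.
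\item[Pseudo-randomness.] Trace moments are preserved under bounded independence, as used for random graphs in~\cite{AN}. Extending~\cite{KPI}, Guruswami, Lyu, and Yuan~\cite{GLY} refute $3$-XOR systems with fixed left-hand sides and $k$-wise independent right-hand sides. They need $k\ge3\log n$ and $Cn^{3/2}k^{-1/2}\log^{3/2}n$ equations. Their theorem does not cover constant $k$. Even for large $k$ it does not apply here, since our signs need not be $k$-wise independent once the variables of all clauses are fixed.
\end{description}

\subsection{Problem formulation}
Following~\cite{CGJ}, let $\Fam_k(n,m)$ consist of the distributions on sequences of $m$ clauses in which any $k$ or fewer clauses are independent and uniform. Each clause has three distinct variables. We call these distributions \emph{$k$-clause independent}. The \emph{upper satisfiability threshold} $\UST_k(n)$ is the least $m$ for which $\Pr[SAT]\le1/3$ throughout $\Fam_k(n,m)$. The \emph{lower satisfiability threshold} $\LST_k(n)$ is the largest $m$ for which $\Pr[SAT]\ge2/3$ throughout $\Fam_k(n,m)$.

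\paragraph{Known bounds.}
It is shown in~\cite{CGJ} that $\UST_2(n)$ and $\UST_3(n)$ are $\Theta(n^3)$. The main theorem there is $\UST_4(n)=O(n^2)$, which also bounds $\UST_k(n)$ for $k>4$. That paper further proves $\LST_k(n)=\Omega(n^{1-1/k})$ and argues informally that this is tight. We are not aware of later improvements.

\subsection{Our results}
\paragraph{Lower satisfiability thresholds.}
We prove that $\LST_k(n)=\Theta(n^{1-1/k})$ for every fixed $k\ge2$ (\textbf{Theorem~\ref{thm:lst}}). The plan of inserting an unsatisfiable formula of large girth, and then adjusting the numbers of small trees, is from~\cite{CGJ}. We complete it with an exchange that preserves all $k$-wise statistics exactly.

\paragraph{Upper satisfiability thresholds.}
Our main result is the upper bound in \textbf{Theorem~\ref{thm:upper}}. Its first case is $\UST_4(n)=O(n^2)$, and it is polynomially smaller for every $k\ge6$. The lower bounds in \textbf{Theorems~\ref{thm:four} and~\ref{thm:lower}} complement it. For fixed $k$, the resulting exponents of $n$ are as follows, ignoring logarithmic factors in the lower bounds for $k\ge5$.
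\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccccc}
$k$ & $4$ & $5$ & $6,7$ & $8,9$ & $10,11$ & general\\ \hline
upper bound of \cite{CGJ} & $2$ & $2$ & $2$ & $2$ & $2$ & $2$\\
our upper bound & $2$ & $2$ & $28/15$ & $7/4$ & $76/45$ & $\frac32+\frac3{2k}+O(k^{-2})$\\
our lower bound & $2$ & $7/4$ & $5/3$ & $13/8$ & $8/5$ & $\frac32+\frac1k$
\end{tabular}
\end{center}
The same theorems give $\UST_k(n)=\Theta(n^{3/2}/\sqrt k)$ for $\log n\le k\le n^{1/5}$. \textbf{Theorem~\ref{thm:large}} extends this up to $k=n$, at the cost of a factor $O(\log^{3/2}n)$.

The main upper bound uses sets of $k/2$ clauses whose parity equations add up to an equation on just one or two variables. In a satisfiable formula, most of these short equations agree with a single assignment. A second moment, which involves only $k$ clauses at a time, shows that they cannot. For the lower bounds, we plant an assignment by one parity constraint per clause, and destroy short even covers by placing some constraints on two literals only.

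Some gaps remain. We do not determine the exact exponent for any fixed $k\ge5$, nor whether a logarithmic factor is needed for $k>n^{1/5}$. Also, our construction for $k=4$ guarantees satisfiability with probability about $2/5$. This suffices for the threshold as defined, but it is not a high-probability statement.

\subsection{Roadmap}
Section~\ref{sec:prelim} sets up notation and the planting scheme. Sections~\ref{sec:four} and~\ref{sec:lower} contain the lower bounds on $\UST_k(n)$, and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:lst} treats $\LST_k(n)$.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n$ is sufficiently large and logarithms are binary. Implicit constants are absolute, except in Section~\ref{sec:lst}. The clause at \emph{position} $i\in[m]$ has a triple of variables $e_i\subseteq[n]$ and signs $\varepsilon_{i,v}\in\{\pm1\}$ for $v\in e_i$. An assignment $\sigma\in\{\pm1\}^n$ makes the literal $(v,\varepsilon)$ true if $\varepsilon\sigma_v=-1$. For a set, multiset, or tuple $T$ of variables, put $\sigma^T=\prod_{v\in T}\sigma_v$.

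Deleting the last clause, or appending an independent uniform one, preserves $k$-clause independence. So one distribution in $\Fam_k(n,m)$ with $\Pr[SAT]>1/3$ shows $\UST_k(n)>m$, and one with $\Pr[SAT]<2/3$ shows $\LST_k(n)<m$.

\subsection{Planting by parity constraints}
Let $H=(e_1,\dots,e_m)$ be a list of independent uniform triples. A \emph{monomial} is a nonempty product of distinct signs $\varepsilon_{i,v}$. By Fourier inversion, a way of drawing signs for $H$ is $k$-clause independent if and only if the following holds: for each set $I$ of at most $k$ positions, each monomial supported on $I$ has mean zero given $(e_i)_{i\in I}$.

A \emph{trimming} of $H$ is a choice of nonempty sets $T_i\subseteq e_i$. Given a trimming, define
\[
y_i=-\prod_{v\in T_i}\varepsilon_{i,v},\qquad y_F=\prod_{i\in F}y_i .
\]
A nonempty $F\subseteq[m]$ is a \emph{dependency} if each variable lies in an even number of the sets $T_i$, $i\in F$. Sums of sets are taken modulo $2$. The \emph{planted signs} are obtained by drawing a uniform $\sigma$, and then uniform signs subject to $y_i=\sigma^{T_i}$ for all $i$.

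\begin{lemma}\label{lem:plant}
Fix $H$ and a trimming. The planted signs give a satisfiable formula, with $y_F=1$ for each dependency $F$. Every monomial that is not $\pm y_F$ for a dependency $F$ has mean zero.
\end{lemma}
\begin{proof}
The constraint $y_i=\sigma^{T_i}$ makes an odd number of the literals on $T_i$ true. Given $\sigma$, the clauses are independent, and a monomial has mean zero unless it is $\pm y_F$ for some $F$. Finally, $y_F=\prod_{i\in F}\sigma^{T_i}$ equals $1$ for a dependency and has mean zero for any other nonempty $F$.
\end{proof}

\section{A tight lower bound for $\UST_4(n)$}\label{sec:four}
We first show that an improvement on the quadratic bound requires more independence.

\begin{theorem}\label{thm:four}
$\UST_4(n)=\Theta(n^2)$.
\end{theorem}

The upper bound is from~\cite{CGJ}, and is also a case of Theorem~\ref{thm:upper}. For the lower bound, let $m=\lfloor cn^2\rfloor$ for a small constant $c>0$. We will mix the planted signs with signs that have the opposite correlations.

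For $J\subseteq[m]$, let $f(J)=|\bigcup_{i\in J}e_i|-|J|$. This function is submodular. A list of triples is \emph{sparse} if $f(J)\ge1$ whenever $1\le|J|\le8$. A set $J_0$ is \emph{extendable} if there is $J\not\subseteq J_0$ with $|J|\le8$ and $f(J)\le f(J\cap J_0)$.

\begin{claim}\label{cl:extend}
Let $|J_0|\le6$. Given the triples on $J_0$, the set $J_0$ is extendable with probability $O(c)$. In particular, taking $J_0=\emptyset$, the list $H$ is sparse with probability $1-O(c)$.
\end{claim}
\begin{proof}
If a witness $J$ has $a\ge1$ positions outside $J_0$, these add at most $a$ variables to those of $J\cap J_0$. The expected number of such witnesses is $O(m^an^an^{-3a})=O(c^a)$.
\end{proof}

Let $H$ be sparse, so that no triple occurs three times. Two positions with the same triple are \emph{twins}; all other positions are \emph{plain}. For twins $i<i'$ on variables $u<v<w$, set $T_i=\{u,v\}$ and $T_{i'}=\{v,w\}$. For plain $i$, set $T_i=e_i$. A dependency is \emph{short} if its size is at most $4$. Write $F^*$ for $F$ together with the twins of its members.

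\begin{lemma}\label{lem:structure}
If $H$ is sparse, then:
\begin{enumerate}
\item Each short dependency $F$ has size $3$ or $4$, and has two or four plain members. Moreover, $|F^*|\le6$ and $f(F^*)\le f(J)$ for all nonempty $J\subseteq F^*$.
\item Distinct dependencies of size $3$ have no common plain member.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of plain members is even, because $\sum_{i\in F}|T_i|$ is even. Suppose it is zero. Then some $F_1\subseteq F$ gives a cycle of pairs $T_i$, possibly of length $2$. The pairs of $F_1^*$ form a connected multigraph with a cycle on the variables of $F_1^*$. Hence $f(F_1^*)\le0$, contrary to sparsity.

Suppose that $F$ has exactly two plain members, with triples $e\ne e'$. Then $e+e'$ is a sum of one or two pairs. If these come from one repeated triple, then $|e\cap e'|=2$, and $F^*$ has four positions on at most five variables. Otherwise, $F^*$ has six positions. It has at most $6+1$ variables if the pairs are disjoint, and at most $5+2$ if they meet. In all cases $f(F^*)\le1$, and sparsity gives the inequality.

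If $F$ has four plain members, it covers at most six variables, so $f(F)\le2$. One or two of its members have $f\ge2$, while any three cover all its variables. This proves part~1.

For part~2, let $|F|=3$. By sparsity, the triples of $F^*$ have the form $uvw,uvw,uxz,vxz$ with five distinct variables, and $F^*$ determines $F$. Suppose another dependency $G$ of size $3$ shares a plain member with $F$. Then $F^*\cap G^*$ is a proper subset of $F^*$, with a plain member and with both or neither of the twins. Every such subset has $f=2$. By submodularity, $f(F^*\cup G^*)\le1+1-2=0$, a contradiction.
\end{proof}

A dependency of size $4$ is \emph{isolated} if it is disjoint from all other short dependencies. Its \emph{type} is the list $((e_i,T_i))_{i\in F}$, up to reordering and renaming of variables. Let $a_\tau$ and $b_\tau$ be the expected numbers of isolated and non-isolated dependencies of type $\tau$, where nothing is counted if $H$ is not sparse.

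\begin{lemma}\label{lem:isolated}
If $c$ is small enough, then $b_\tau\le a_\tau/4$ for every type $\tau$.
\end{lemma}
\begin{proof}
Fix $F\subseteq J_0\subseteq[m]$ and a sparse list of triples on $J_0$ within which $F$ is a dependency of type $\tau$ with $F^*=J_0$. Condition on $H$ agreeing with this list. With probability $1-O(c)$, the set $J_0$ is not extendable. In that case $H$ is sparse and no triple of $J_0$ is repeated outside $J_0$. So $F$ is a dependency of type $\tau$ in $H$, with $F^*=J_0$.

It is also isolated. Indeed, if a short dependency $G$ meets $F$, then $f(G^*)\le f(G^*\cap J_0)$ by Lemma~\ref{lem:structure}, and so $G^*\subseteq J_0$. If $F$ has four plain members, that lemma forces $G=F$. Otherwise $F$ and $G$ have the same two plain members. Then $F+G$ consists of at most four twins and cannot be a dependency, so it is empty.

Each dependency of type $\tau$ arises from exactly one choice of $F$, $J_0$, and the list. Summing over these choices gives $a_\tau\ge(1-O(c))(a_\tau+b_\tau)$.
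\end{proof}

\begin{model}[with a parameter {$\theta_\tau\in[0,1]$} for each type]\label{model:four}
Draw $H$. If it is not sparse, use uniform signs. Otherwise:
\begin{itemize}
\item With probability $2/5$, use the planted signs.
\item With probability $3/5$, form a family $\mathcal A$ of dependencies. Include each isolated dependency of type $\tau$ independently with probability $\theta_\tau$. With probability $2/3$, using a single coin, also include all dependencies of size $3$. Draw uniform signs subject to $y_F=-1$ for all $F\in\mathcal A$.
\end{itemize}
In all cases, finish by permuting the variables and the positions uniformly at random.
\end{model}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Each member of $\mathcal A$ has a position that belongs to no other member, so the constraints are linearly independent. Under them, the only monomials with nonzero mean are $\pm y_F$ for $F$ in the span of $\mathcal A$. By Lemma~\ref{lem:structure}, a sum of several members has size at most $4$ only if it is a sum of two dependencies of size $3$. Such a sum $F$ has size $4$, is not isolated, and has $y_F=1$.

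Condition on a sparse $H$, before the final permutations. Among monomials on at most four positions, only those of short dependencies can have nonzero mean. For these,
\begin{align*}
\E[y_F\mid H]&=\tfrac25-\tfrac35\cdot\tfrac23=0 &&\text{if }|F|=3,\\
\E[y_F\mid H]&=\tfrac25-\tfrac35\theta_\tau &&\text{if $F$ is isolated of type }\tau,\\
\E[y_F\mid H]&\in\{\tfrac25,\tfrac45\} &&\text{otherwise.}
\end{align*}
Let $S_\tau$ be the expected sum of $y_F$ over dependencies of type $\tau$. It is an affine function of $\theta_\tau$ alone. It is nonnegative at $\theta_\tau=0$, and at most $-a_\tau/5+4b_\tau/5\le0$ at $\theta_\tau=1$. Choose $\theta_\tau$ so that $S_\tau=0$.

Monomials on at most three positions have mean zero even given $H$. Now fix four positions, their triples, and a monomial involving all four. Together these specify a type $\tau$. After the permutations, the conditional mean of the monomial is a multiple of $S_\tau$, and so vanishes. Hence Model~\ref{model:four} is $4$-clause independent. Its output is satisfiable with probability at least $\frac25(1-O(c))>\frac13$.
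\end{proof}

\section{Lower bounds for $\UST_k(n)$}\label{sec:lower}
\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item For $2\le k\le n$, we have $\UST_k(n)\ge n^{3/2}/(100\sqrt k)$.
\item For $4\le k\le\log n$, with $r=2\lfloor k/2\rfloor$ and $L=\lceil2\log n\rceil$, we have
\[
\UST_k(n)\ge\frac n{100}\Big(\frac n{rL}\Big)^{\frac12+\frac1r}.
\]
\end{enumerate}
\end{theorem}

Part~1 rests on the standard first-moment estimate for even covers (cf.~\cite{FKO}). Part~2 goes beyond the density at which short even covers appear. It uses the following theorem of Lov\'asz~\cite{Lovasz}: \emph{if every $t\ge1$ members of a finite family of sets cover at least $t+1$ elements, then one can choose a pair from each member so that the pairs are distinct and form a forest.}

\begin{proof}
In each part, let $m$ be the integer part of the stated bound. It suffices to show that, with probability above $1/3$, the list $H$ has a trimming with no dependency of size at most $k$. Indeed, we then use planted signs when such a trimming exists, and uniform signs otherwise. By Lemma~\ref{lem:plant}, this is $k$-clause independent.

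The expected number of sets of $t$ positions that cover at most $v\le n$ variables is at most
\begin{equation}\label{eq:count}
\binom mt\binom nv\Big(\frac vn\Big)^{3t}\le\Big(\frac{em}t\Big)^te^v\Big(\frac vn\Big)^{3t-v}.
\end{equation}
If $v\le3t/2-a$, where $a\ge0$ and $3t/2\le n$, this is at most
\begin{equation}\label{eq:count2}
\Big(\frac{23\,m\sqrt t}{n^{3/2}}\Big)^t\Big(\frac{3t}{2n}\Big)^a .
\end{equation}
For part~1, take $T_i=e_i$. A dependency of size $t$ covers at most $3t/2$ variables. Summing~\eqref{eq:count2} over $2\le t\le\min\{k,m\}$, with $a=0$, gives at most $\sum_{t\ge2}0.23^t<0.1$.

\paragraph{Choosing the clauses to trim.}
For part~2, we grow a set $B\subseteq[m]$, initially empty. A \emph{cluster} is a connected component of the hypergraph on $[n]$ with edges $e_i$, $i\in B$; isolated variables count as clusters. Call a nonempty $F\subseteq[m]\setminus B$ \emph{bad} if $|F|\le r$ and $\sum_{i\in F}|e_i\cap Q|$ is even for every cluster $Q$. While a bad set exists, add an inclusion-minimal one to $B$.

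A bad set $F$ touches at most $3|F|/2$ clusters. If it is minimal, it merges them into one, since its members inside any one new cluster already form a bad set. Also, $3|F|/2-1\le(3/2-1/r)|F|$. By induction, every cluster with $t$ positions and $v$ variables satisfies
\[
v-1\le(3/2-1/r)\,t .
\]
If some cluster ever reaches $L$ positions, the first one to do so has $L\le t\le3rL/2+r\le2rL$. By~\eqref{eq:count2} with $a=t/r-1$, this has probability at most
\[
n\sum_{t=L}^{2rL}\bigg(\frac{23\,m\sqrt t}{n^{3/2}}\Big(\frac{3t}{2n}\Big)^{1/r}\bigg)^t\le n\sum_{t\ge L}2^{-t}=o(1).
\]

\paragraph{Choosing the pairs.}
We have $m\le n^{7/4}$. By~\eqref{eq:count}, the probability that some $t$ positions, $1\le t<L$, cover at most $t$ variables is at most $\sum_{t=1}^{L-1}(e^2mt/n^2)^t=o(1)$. So, with probability $1-o(1)$, Lov\'asz's theorem applies to every final cluster. It gives pairs $T_i\subset e_i$, $i\in B$, that form a forest. Put $T_i=e_i$ for $i\notin B$.

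Suppose that $F$ is a dependency with $|F|\le k$. By parity, $|F\setminus B|$ is even, hence at most $r$. Each chosen pair lies inside a cluster, so $F\setminus B$ is bad unless it is empty. Since the process has stopped, $F\subseteq B$. But a forest has no nonempty subgraph with all degrees even.
\end{proof}

\section{Upper bounds for $\UST_k(n)$}\label{sec:upper}
We now come to the main result. For an integer $j\ge2$, define
\[
\delta_j=\frac1j\quad\text{for even }j,\qquad\qquad
\delta_j=\frac{3j+2}{2j(2j-1)}\quad\text{for odd }j .
\]

\begin{theorem}\label{thm:upper}
Uniformly for $2\le j\le n^{1/5}$,
\[
\UST_{2j}(n)=O\big(n^{3/2+\delta_j}/\sqrt j\big).
\]
More precisely, if $K$ is a large enough constant and $m\ge Kn^{3/2+\delta_j}/\sqrt j$, then every distribution in $\Fam_{2j}(n,m)$ has $\Pr[SAT]=O(K^{-1/4})$.
\end{theorem}

Recall that $\UST_k(n)$ is non-increasing in $k$. For fixed $k\ge6$, the largest odd $j\le k/2$ gives $\delta_j=\frac3{2k}+O(k^{-2})$. For $\log n\le k\le n^{1/5}$, the choice $j=\lfloor k/2\rfloor$ gives $n^{\delta_j}=O(1)$, which matches Theorem~\ref{thm:lower}. The next theorem covers the remaining range.

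\begin{theorem}\label{thm:large}
Uniformly for $n^{1/5}\le k\le n$, we have $\UST_k(n)=O(n^{3/2}k^{-1/2}\log^{3/2}n)$.
\end{theorem}

\subsection{The XOR principle under bounded independence}
Start with a distribution in $\Fam_k(n,m)$, and order the literals of each clause at random. Then, independently with probability $1-(n-1)(n-2)/n^2\le3/n$, replace each clause by a uniform ordered triple of literals in which some variable repeats. Each position $p$ now has three \emph{slots}, holding literals $(u_{pa},\varepsilon_{pa})$ for $a=1,2,3$. On any $k$ positions, all these variables and signs are independent and uniform.

We compute with this modified list, but ``satisfying'' always refers to the original formula. Let
\[
b_p=-\varepsilon_{p1}\varepsilon_{p2}\varepsilon_{p3},\qquad
U(\sigma)=\{p:\ b_p\,\sigma_{u_{p1}}\sigma_{u_{p2}}\sigma_{u_{p3}}=-1\}.
\]
Thus $U(\sigma)$ consists of the positions with an even number of true literals. Let $W$ be the maximum of $|U(\sigma)|$ over satisfying assignments, or $0$ if there are none. The next lemma is the eigenvalue argument of~\cite{FO,FKO}, carried out with a trace moment.

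\begin{lemma}\label{lem:xor}
If $k\ge2$ is even and $n\log n\le m\le n^3$, then $\E W=O(n^{1/k}\sqrt{nm})$.
\end{lemma}
\begin{proof}
Put $z_{pa}=\varepsilon_{pa}\sigma_{u_{pa}}$, and let $m_t$ count the positions with $t$ true literals. Then
\[
\sum_p\sum_az_{pa}+\sum_p\sum_{a<a'}z_{pa}z_{pa'}=6m_0-2m_2,\qquad |U(\sigma)|=m_0+m_2 .
\]
For satisfying $\sigma$, the number $m_0$ is at most the number of replaced clauses, whose mean is at most $3m/n\le3\sqrt{nm}$. The absolute value of the linear sum is at most $\sum_v|\sum_{(p,a):u_{pa}=v}\varepsilon_{pa}|$, whose mean is at most $n\sqrt{3m/n}$ by pairwise independence.

For fixed $a<a'$, the quadratic sum is $\sigma^{\top}A\sigma$, where $A$ is the $n\times n$ matrix to which position $p$ adds $\varepsilon_{pa}\varepsilon_{pa'}$ in cell $(u_{pa},u_{pa'})$. Its absolute value is at most $n\|A\|$. Let $q$ be the largest even integer with $q\le\min\{k,\log n\}$, so that $n^{1/q}=O(n^{1/k})$. Write $\E_0$ for expectation under mutual independence. Since each term of the trace involves at most $q$ positions,
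\[
\E\|A\|^q\le\E\tr(AA^{\top})^{q/2}=\E_0\tr(AA^{\top})^{q/2}\le n\,\E_0\|A\|^q .
\]
It remains to show that $(\E_0\|A\|^q)^{1/q}=O(\sqrt{m/n})$.

Condition on the cells. By Jensen's inequality, replacing the random signs by standard Gaussians loses at most a constant factor. We get a matrix $X$ with independent centered Gaussian entries, whose variances are the cell counts. Let $R$ be the largest row or column sum of the variances, and $R_*$ the largest variance. Bandeira and van Handel~\cite[Theorem~3.1]{BvH} prove that any such matrix has $\E\|X\|=O(\sqrt R+\sqrt{R_*\log n})$. The norm is a $\sqrt{R_*}$-Lipschitz function of the standardized entries. By Gaussian concentration, its $L^q$ norm obeys the same bound.

By Chernoff bounds, $R$ and $R_*$ have $L^q$ norms $O(m/n)$ and $O(m/n^2+\log n)$. This suffices for $m\ge n^{3/2}$. For smaller $m$ we have $\Pr[R_*\ge t]\le n^{2-t/2}$, so the $L^q$ norm of $R_*$ is $O(1)$, which again suffices.
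\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Write $\delta=\delta_j$. We may assume $m=\lceil Kn^{3/2+\delta}/\sqrt j\rceil$. Put $\lambda=m\sqrt j/n^{3/2}$, so that $Kn^\delta\le\lambda\le2Kn^\delta$. Let $s=1$ if $j$ is odd, and $s=2$ if $j$ is even.

A \emph{wiring} of a set $F$ of $j$ positions is a perfect matching on $3j+s$ points: the slots of $F$ and $s$ labelled \emph{terminals}. A \emph{boundary slot} of $S\subseteq F$ is a slot of $S$ that is not matched to a slot of $S$. The wiring is \emph{good} if every nonempty $S\subseteq F$ has at least $\min\{3,\,s+j-|S|\}$ boundary slots. In particular, each terminal is then matched to a slot, which we call a \emph{leg}.

\begin{claim}\label{cl:good}
A uniform wiring is good with probability $\Omega(1)$.
\end{claim}
\begin{proof}
A uniform perfect matching on the slots of an even number of nodes defines a cubic multigraph. As the order grows, it is simple with probability tending to $e^{-2}$, and given this, it is $3$-connected with probability tending to $1$ (see~\cite{Wormald}). A $3$-edge-connected cubic multigraph exists for every even order. So the probability of $3$-edge-connectivity is at least a positive absolute constant.

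For $s=2$, condition on the terminals not being matched together, and join the two legs. For $s=1$, let $p$ be the position of the leg, and condition on its other two slots not being matched together. Delete $p$ and join the partners of those slots. Each condition has probability at least $6/7$, and we obtain a uniform matching on the slots of $j$ or $j-1$ nodes.

Suppose this multigraph is $3$-edge-connected. If $S$ contains some but not all of its nodes, each cut edge gives a different boundary slot, so there are at least three. The remaining sets are $F$ and, for $s=1$, the sets $\{p\}$ and $F\setminus\{p\}$. These have $s$, $3$, and $2$ boundary slots, respectively.
\end{proof}

A \emph{network} is a pair $w=(F,\pi)$, where $F\subseteq[m]$ has size $j$ and $\pi$ is a good wiring of $F$. Let $I_w$ indicate that any two slots matched by $\pi$ hold the same variable. Set $N=\sum_wI_w$ and $\mu=\E N$. For $2\le i\le j$, define
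\[
\Delta_i=\mu^{-2}\sum_{w,w':\,|F\cap F'|=i}\E[I_wI_{w'}],\qquad\Delta=\sum_{i=2}^ji\Delta_i .
\]
Each term involves at most $2j$ positions, so it can be evaluated under mutual independence.

\begin{lemma}\label{lem:overlap}
Let $\eta=(C_1/\lambda)^jn^{-s/2}$, for a suitable absolute constant $C_1$. Then $\Delta_j\le\eta$ and $\Delta=O(j/m+\eta)$.
\end{lemma}
\begin{proof}
The slot-to-slot pairs of $\pi$ and $\pi'$ form paths and cycles, where a common pair counts as a cycle. If there are $z$ cycles, then $\E[I_wI_{w'}]=n^z\,\E I_w\,\E I_{w'}$. Thus $\Delta_i$ is the mean of $\mathbf 1[|F\cap F'|=i]\,n^z$ over two independent uniform networks. We have
\[
\Pr[|F\cap F'|=i]\le\binom ji\Big(\frac jm\Big)^i\le\Big(\frac{ej^2}{im}\Big)^i .
\]

Fix $F,F'$ with intersection $S$ of size $i$. All cycles lie within the slots of $S$. Let $r$ be the number of pairs of $\pi$ within these slots. Goodness gives $r\le(3i-t_i)/2$, where $t_i$ is the least integer with $t_i\ge\min\{3,s+j-i\}$ and $t_i\equiv i\pmod2$. We keep this restriction on $r$, and otherwise let $\pi,\pi'$ be uniform wirings. By Claim~\ref{cl:good}, this loses a constant factor.

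Write $3j+s=2D$ and $P_r=\prod_{a=0}^{r-1}(2D-1-2a)$. Then $P_r\ge\prod_{a=0}^{r-1}(D-a)\ge(D/e)^r\ge(j/2)^r$. The probability of a given value of $r$ is at most
\[
\binom{3i}{2r}\frac{(2r-1)!!}{P_r}\le8^i\Big(\frac{6i}j\Big)^r .
\]
Given $\pi$, process its $r$ pairs one at a time. The first belongs to $\pi'$, and closes a cycle, with probability $1/(2D-1)$. In that case delete its two points. Otherwise, delete them and join their partners in $\pi'$. Either way, a uniform matching on $2D-2$ points remains, and all other cycles survive. Hence the conditional mean of $n^z$ is
\[
\prod_{a=0}^{r-1}\Big(1+\frac{n-1}{2D-1-2a}\Big)\le\frac{(n+2D)^r}{P_r}\le\Big(\frac{10n}j\Big)^r .
\]
As $j^2\le n$, the sum of $(60in/j^2)^r$ over $r\le(3i-t_i)/2$ is at most twice its last term. Therefore, for an absolute constant $C\ge1$,
\begin{equation}\label{eq:Delta}
\Delta_i\le C^i\Big(\frac{j^2}{im}\Big)^i\Big(\frac{in}{j^2}\Big)^{(3i-t_i)/2}
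\le\Big(\frac C\lambda\Big)^i\Big(\frac ij\Big)^{i/2}\Big(\frac{j^2}n\Big)^{t_i/2}.
\end{equation}

Take $K\ge2C$, and note that $j/m=j^{3/2}/(\lambda n^{3/2})$. By~\eqref{eq:Delta}, the terms with $i\ge3$ and $t_i\ge3$ contribute at most $(j/n)^{3/2}\sum_{i\ge3}i^{5/2}(C/\lambda)^i=O(j/m)$ to $\Delta$. If $t_2=4$, then $\Delta_2=O(j^3/(\lambda n)^2)=O(j/m)$, since $j^3\le n$.

Only $i=j$ and, when $s=1$, $i=j-1$ remain. They have $t_j=s$ and $t_{j-1}=2$. With $C_1=8C$, we get $j\Delta_j\le j^3(C/\lambda)^jn^{-s/2}\le\eta$. When $s=1$, we have $\delta\le11/30$ and so $\lambda\le\sqrt n$. This gives $j\Delta_{j-1}\le j^3(C/\lambda)^{j-1}/n\le\eta$.
\end{proof}

\paragraph{Three second moments.}
Let $d_p=\sum_{w:\,p\in F}I_w$; by symmetry, $\E d_p=j\mu/m$. A good wiring never matches two slots of the same position. So networks that share at most one position have uncorrelated indicators, and
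\begin{equation}\label{eq:var}
\Var\,N\le\mu^2\Delta,\qquad\sum_p\Var\,d_p\le\mu^2\Delta .
\end{equation}
Put $b_F=\prod_{p\in F}b_p$. Define a vector $V$, indexed by $x\in[n]^s$, by
\[
V_x=\sum_{w=(F,\pi)}I_w\,b_F\,\mathbf 1[\text{the legs of $w$ hold the variables }x].
\]
In the expansion of $\E\|V\|_2^2$, the terms with $F\ne F'$ vanish, because the signs on $F\cup F'$ are uniform given the variables on $F\cup F'$. Hence
\begin{equation}\label{eq:V}
\E\|V\|_2^2\le\mu^2\Delta_j\le\mu^2\eta .
\end{equation}

\paragraph{Putting everything together.}
Let $\sigma$ be a satisfying assignment and $U=U(\sigma)$. If $I_w=1$ and the legs of $w$ hold $x$, then the matched variables cancel and $b_F\sigma^x=(-1)^{|F\cap U|}$. It follows that
\[
n^{s/2}\|V\|_2\ge\sum_xV_x\sigma^x\ge N-2\sum_{p\in U}d_p .
\]
By Cauchy--Schwarz, a satisfiable formula therefore has $N\le Z$, where
\[
Z=n^{s/2}\|V\|_2+\frac{2j\mu W}m+2\Big(W\sum_p(d_p-\E d_p)^2\Big)^{1/2}.
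\]
Thus $\Pr[SAT]\le\Pr[N\le\mu/2]+\Pr[Z\ge\mu/2]$. We apply the inequalities of Chebyshev, Markov, and Cauchy--Schwarz, with~\eqref{eq:var} and~\eqref{eq:V}, to get
\begin{equation}\label{eq:final}
\Pr[SAT]\le4\Delta+2\sqrt{n^s\eta}+\frac{4j\,\E W}m+4\sqrt{\Delta\,\E W}.
\end{equation}
The definition of $\delta$ gives
\[
\delta j\ge\frac s2,\qquad\delta\ge\frac3{4j},\qquad\delta\Big(j-\frac12\Big)\ge\frac54-\frac s2+\frac1{2j}.
\]
Together with Lemma~\ref{lem:xor}, these three inequalities yield, respectively,
\[
n^s\eta\le(C_1/K)^j,\qquad
\frac{j\,\E W}m=O\big(K^{-1/2}j^{5/4}n^{\frac1{8j}-\frac14}\big),\qquad
\eta\,\E W=O\big(\sqrt K\,(C_1/K)^j\big).
\]
The factor $j^{5/4}n^{1/(8j)-1/4}$ is $o(1)$ for $j\le\log n$, and $O(1)$ for $\log n\le j\le n^{1/5}$. Since $j\ge2$ and $\Delta=O(j/m+\eta)$, the right side of~\eqref{eq:final} is $O(K^{-1/4})$.\qed

\subsection{Proof of Theorem~\ref{thm:large}}
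We use a symmetrized tensor product, in the spirit of~\cite{RRS,WEM}. No rows are deleted or reweighted according to the instance, so the trace moments remain $k$-wise statistics. Set
\[
h=\lceil\log n\rceil,\qquad\ell=\Big\lfloor\frac k{4h}\Big\rfloor,\qquad
m'=\Big\lceil\frac{2^{12}hn^{3/2}}{\sqrt\ell}\Big\rceil,\qquad
d=\frac{m'}n,\qquad\xi=d\sqrt{\frac\ell n}\ge2^{12}h .
\]
We show that $\Pr[SAT]=o(1)$ for $m=2m'$. Split the positions into two halves, and split $[n]$ into $2\ell$ \emph{groups} of sizes between $n/(4\ell)$ and $n/\ell$. Let $X_u(\sigma)$ be the sum of $b_p\sigma_{u_{p1}}\sigma_{u_{p2}}\sigma_{u_{p3}}$ over positions $p$ in the first half with $u_{p1}=u$. Define $Y_u(\sigma)$ likewise for the second half. For a group $g$, put $Q_g(\sigma)=\sum_{u\in g}X_uY_u$.

\paragraph{A satisfying assignment makes many $Q_g$ large.}
Suppose that $X_u$ has $a_u$ terms, of which $\nu_u$ are negative. Then $|X_u-d|\le|a_u-d|+2\min\{d,\nu_u\}$. So every satisfying $\sigma$ has
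\[
\sum_u(X_u-d)^2\le2\sum_u(a_u-d)^2+8dW .
\]
By pairwise independence and Lemma~\ref{lem:xor}, the right side has mean $O(nd^{3/2})$. As $d\to\infty$, it is at most $nd^{7/4}$ with probability $1-o(1)$. The same holds for $Y$. On these events, Cauchy--Schwarz gives $\sum_u|X_uY_u-d^2|=o(nd^2)$. A group with $Q_g<nd^2/(8\ell)$ contributes at least $nd^2/(8\ell)$ to this sum. Hence at least $\ell$ groups have $Q_g\ge nd^2/(8\ell)$.

\paragraph{Many $Q_g$ are unlikely to be large together.}
Fix a set $\Gamma$ of $\ell$ groups. A \emph{selection} chooses, for each $g\in\Gamma$, one position from each half. It is \emph{valid} if, for each $g$, the two positions have the same first variable and this variable lies in $g$. For multisets $S,T$ of $2\ell$ variables, let $M_{S,T}$ be the sum of $\prod b_p$ over valid selections whose second variables form $S$ and whose third variables form $T$. The matrix $M$ has order $N'\le(en/\ell)^{2\ell}\le2^{2h\ell}$, and
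\[
\prod_{g\in\Gamma}Q_g(\sigma)=\sum_{S,T}M_{S,T}\,\sigma^S\sigma^T\le N'\|M\| .
\]
So if some $\sigma$ has $Q_g\ge nd^2/(8\ell)$ for all $g\in\Gamma$, then $\|M\|\ge(\xi^2/(8e^2))^\ell\ge(\xi/8)^{2\ell}$.

Expand $\tr(MM^{\top})^h$ over a starting multiset and a sequence of $2h$ selections. A term has $4h\ell\le k$ entries, so we may assume mutual independence. Call an entry \emph{new} if its position has not appeared before, and \emph{old} otherwise. In a term with nonzero mean, every position appears an even number of times, so at most $2h\ell$ entries are new. An old entry repeats an earlier one of the same group and half, so it has at most $2h$ choices. A new entry has at most $m'$ choices.

Expose the variables one selection at a time. One of the two multisets of the current selection is already prescribed. If the selection has $t$ new entries, they complete that multiset with probability at most $t!/n^t\le(2\ell/n)^t$. Validity depends only on first variables. It costs a further factor of at most $1/(n\ell)$ for a pair of new entries, and at most $1/n$ for a pair with one new entry. Thus each new entry contributes at most $m'(2\ell/n)(n\ell)^{-1/2}=2\xi$. Summing over the patterns of new and old entries, and using $\xi\ge h$, we get
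\[
\E\|M\|^{2h}\le N'\,2^{4h\ell}(2\xi)^{2h\ell}(2h)^{2h\ell}\le(32\xi h)^{2h\ell}.
\]
By Markov's inequality, $\Pr[\|M\|\ge(\xi/8)^{2\ell}]\le(2^{11}h/\xi)^{2h\ell}\le4^{-h\ell}$. A union bound over the at most $4^\ell$ sets $\Gamma$ completes the proof.\qed

\section{Tight bounds on the lower satisfiability threshold}\label{sec:lst}
\begin{theorem}\label{thm:lst}
For every fixed $k\ge2$, $\LST_k(n)=\Theta(n^{1-1/k})$.
\end{theorem}

The lower bound is from~\cite{CGJ}; we prove the upper bound. Two formulas are \emph{isomorphic} if they differ by a renaming of variables and a reordering of clauses. Let $N_\tau(\phi)$ count the sets of positions of $\phi$ that form a formula of isomorphism class $\tau$. Connectivity refers to the hypergraph of triples. A \emph{tree} is a connected formula with $t\ge1$ clauses and $2t+1$ variables. Let $\mathcal T$ be the finite set of classes of trees with at most $k$ clauses.

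\begin{lemma}\label{lem:swap}
There are a disjoint union $P$ of trees from $\mathcal T$ and an unsatisfiable formula $Q$ such that $N_\tau(P)=N_\tau(Q)$ for all connected $\tau$ with at most $k$ clauses.
\end{lemma}
\begin{proof}
Take $7v$ random triples on $v$ variables. The expected number of Berge cycles of length at most $k$ is bounded as $v\to\infty$. For a large constant $v$, deleting triples thus leaves a hypergraph with $6v$ triples and no such cycle. With uniform signs, the expected number of satisfying assignments is $2^v(7/8)^{6v}<1$. So there is an unsatisfiable $\Phi$ whose connected subformulas with at most $k$ clauses are all trees.

Order $\mathcal T$ by the number of clauses. The matrix $(N_\tau(\tau'))_{\tau,\tau'\in\mathcal T}$ is then triangular with unit diagonal. Hence there are integers $w_{\tau'}$ with $N_\tau(\Phi)=\sum_{\tau'}w_{\tau'}N_\tau(\tau')$ for all $\tau\in\mathcal T$. Let $P$ consist of $\max\{w_{\tau'},0\}$ disjoint copies of each $\tau'$. Let $Q$ be the disjoint union of $\Phi$ and $\max\{-w_{\tau'},0\}$ copies of each $\tau'$. The counts of trees in $\mathcal T$ agree, and the other connected counts in question are zero in both.
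\end{proof}

Counting single clauses shows that $P$ and $Q$ have the same length. Let $m=\lceil Kn^{1-1/k}\rceil$, where $K$ is a large constant depending on $k$.

\begin{model}\label{model:swap}
Draw $m$ independent uniform clauses. If some union of components is isomorphic to $P$, replace one such union by a copy of $Q$ on variables that no other clause uses. (These exist, since $m=o(n)$.) Then permute the variables and the positions uniformly at random.
\end{model}

\begin{proof}[Proof of Theorem~\ref{thm:lst}]
The exchange preserves $N_\tau$ for connected $\tau$ with at most $k$ clauses. We extend this to disconnected $\tau$ by induction on the number of components, as in Kocay's lemma~\cite{Kocay}. If $\tau$ has components $\tau_1,\dots,\tau_r$, classify the tuples of copies of these by their union. This gives
\[
\prod_{i=1}^rN_{\tau_i}(\phi)=\sum_\rho c_\rho N_\rho(\phi),
\]
with coefficients that do not depend on $\phi$. Here $c_\tau>0$, and every other class $\rho$ that occurs has fewer components and no more clauses than $\tau$. So $N_\tau$ is preserved as well. After the permutations, the law of any $k$ clauses is determined by the expectations of these counts. Hence Model~\ref{model:swap} is $k$-clause independent.

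It remains to show that the exchange is likely to occur. Let $\tau\in\mathcal T$ have $t$ clauses, and let $Y_\tau$ count the components of class $\tau$ in the independent formula. We have $\E N_\tau=\Theta(m^tn^{1-t})=\Omega(K)$. A given copy of $\tau$ is touched by another clause with probability $O(m/n)$, so $\E Y_\tau=(1-o(1))\E N_\tau$. Distinct components use disjoint positions, so $\E[Y_\tau(Y_\tau-1)]\le(\E N_\tau)^2$. By Chebyshev's inequality, $Y_\tau\ge\E Y_\tau/2$ for all $\tau\in\mathcal T$ with probability $1-O(1/K)-o(1)$. For large $K$, this supplies all the components of $P$. The output then contains $Q$ and is unsatisfiable, so $\LST_k(n)<m$.
\end{proof}

\end{document}
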